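\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\MSO{\mathsf{MSO}}
\def\LFP{\mathsf{LFP}}
\def\Nat{\mathbb{N}}
\def\mM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\Sin{\Sigma_{in}}
\def\Sout{\Sigma_{out}}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\code}{code}

\begin{document}

\title{Decidable Monadic Theories Do Not Suffice for Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a structure $(\omega,<,P)$, Church's synthesis problem can be solved by programs whenever the monadic theory is decidable. We prove that this fails for infinite state systems in general, and we determine by how much.

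We construct an expansion of the full binary tree that has a decidable monadic theory, and an $\MSO$-definable co-B\"uchi specification over it that has an implementation but no computable one. Over the same tree, the existence of a computable implementation is $\Pi^1_1$-complete, and the existence of a definable one is undecidable. We find the exact sets of colors for which computable, or hyperarithmetical, implementations are guaranteed. We also obtain the optimal form of Rabin's basis theorem for trees with a decidable theory: the least basis closed under Turing reducibility consists of the sets definable in arithmetic with nested fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Fix a structure $\mM$. Following Drucker and Rabinovich \cite{DR25}, we take as specifications the deterministic parity acceptors, possibly with infinitely many states, that are definable in $\mM$ in Monadic Second-Order logic ($\MSO$). Such an acceptor reads an input $\omega$-word together with an output $\omega$-word. A causal operator $F$ \textbf{implements} it if $(x,F(x))$ is accepted for every input $x$. An implementation can be run only if it is computable, so the basic problem is the following.

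\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\centerline{\textbf{Effective Synthesis Problem for $\mM$}}
\smallskip
\noindent\emph{Input:} An $\MSO$ definition of an acceptor $\cD$ in $\mM$.

\smallskip
\noindent\emph{Task:} Decide whether a computable causal operator implements $\cD$, and if so, find a program for one.
\end{minipage}}
\medskip

If the monadic theory of $\mM$ is decidable, then one can decide whether $\cD$ has an implementation at all \cite{DR25}. We study what this hypothesis says about the implementations themselves.

\subsection{Church's problem and Rabin's basis theorem}

B\"uchi and Landweber \cite{BL69} solved the synthesis problem for $\MSO$ specifications over $(\omega,<)$. Rabinovich showed that, when a parameter is added, decidability of the theory is all that is needed.

\begin{thm}[Rabinovich \cite{R07}]\label{thm:omega}
Let $P\subseteq\omega$ be such that $(\omega,<,P)$ has a decidable monadic theory, and let $\psi(X,Y,P)$ be an $\MSO$ formula.
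\begin{enumerate}
\item (Decidability) One can decide whether a causal operator implements $\psi$.
\item (Computability) If so, then a computable one does, and a program for it can be computed from $\psi$.
\end{enumerate}
\end{thm}

Rabin \cite{Rabin72} derived the B\"uchi--Landweber theorem from his \textbf{basis theorem}: a formula that is satisfiable in the full binary tree $\cT_2$ has a regular solution. The extension of this method to trees with parameters is raised in the last section of \cite{R07}. Regular solutions cannot be expected there, but Theorem \ref{thm:omega} suggests two questions. Suppose that $(\cT_2,P)$ has a decidable monadic theory. Does every satisfiable formula have a computable solution? Does every implementable definable acceptor have a computable implementation?

\subsection{Review of earlier results}

Effective synthesis is known for \textbf{pushdown} games \cite{Wal01}, for their \textbf{higher-order} and \textbf{collapsible} extensions \cite{CHMOS08,BCOS21}, and for automata over the alphabet $\Nat$ \cite{BT22}. Drucker and Rabinovich \cite{DR25} gave a general sufficient condition, the \textbf{selection property}: every satisfiable formula has a definable solution. Under this condition, every implementable definable acceptor over finite alphabets is implemented by a definable transducer.

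Selection can fail. Gurevich and Shelah \cite{GS83} proved that $\cT_2$ has no definable choice function. Carayol, L\"oding, Niwi\'nski and Walukiewicz \cite{CLNW10} constructed a game, definable in an expansion of $\cT_2$, whose winner has no \textbf{definable} winning strategy. This is the result closest to ours. It does not rule out programs, since the player's task is to reach a marked node, and a program can find one by search.

Computable games without computable winning strategies go back to Rabin \cite{Rabin57}. The strength of nested fixed points and of parity games over arithmetic is studied in \cite{Lub93,KM16}. These works do not require the arena to have a decidable monadic theory. That requirement is strong: it lets a program find out, at every position, which moves stay in the winning region, and answer any other $\MSO$ question about the future of the game.

\subsection{Overview of our results}

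The answer to both questions is negative. A set of numbers is \textbf{fixed-point definable} if it is definable in $(\Nat,+,\cdot)$ in first-order logic with nested least fixed points. This class contains all $\Pi^1_1$ sets and is closed under complement. An acceptor accepts when the least color seen infinitely often is even. It is \textbf{B\"uchi} if its colors are in $\{0,1\}$, and \textbf{co-B\"uchi} if they are in $\{1,2\}$. All alphabets are finite.

\begin{thm}[\textbf{Failure of effective synthesis}]\label{thm:main}
There is $P\subseteq\{0,1\}^*$ such that $\mM=(\cT_2,P)$ has a decidable monadic theory and the following hold.
\begin{enumerate}
\item (Non-computability) Some $\mM$-definable co-B\"uchi acceptor has an implementation, but no computable one.
\item (Undecidability) For $\mM$-definable co-B\"uchi acceptors, the existence of a computable implementation is $\Pi^1_1$-complete, and the existence of an $\mM$-definable implementing transducer is undecidable. The lower bounds hold even for acceptors known to be implementable.
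\item (Hardness) For every fixed-point definable set $A$ there is an implementable $\mM$-definable acceptor all of whose implementations compute $A$.
\end{enumerate}
\end{thm}

The generalized Church problem of \cite{DR25} asks whether there is an implementation, and then whether there is a definable one. By (2), the first question can be decidable while the second is not. Moreover, selection cannot be restored by passing to a richer structure with a decidable theory (Corollary \ref{cor:selection}).

The lower bounds are matched by upper bounds that hold in all \textbf{decidable structures}, that is, structures in which one can decide $\MSO$ formulas with elements as parameters.

\begin{thm}[\textbf{The exact cost of synthesis}]\label{thm:cost}
An implementable acceptor that is definable in a decidable structure has an implementation that is
\begin{enumerate}
\item computable, if its colors are in $\{0,1\}$;
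\item hyperarithmetical, if its colors are in $\{0,1,2\}$;
\item fixed-point definable, in all cases.
\end{enumerate}
Conversely, let $A$ be fixed-point definable. There is an implementable acceptor, definable in a decidable structure $(\cT_2,P)$, all of whose implementations compute $A$. Its colors can be taken in $\{1,2\}$ if $A$ is hyperarithmetical, and in $\{1,2,3\}$ if $A$ is $\Pi^1_1$.
\end{thm}

Every interval of colors can be shifted by an even number so that it starts at $0$ or $1$. It is then contained in $\{0,1\}$ or contains $\{1,2\}$, and it is contained in $\{0,1,2\}$ or contains $\{1,2,3\}$. So the sets of colors in (1) and (2) cannot be enlarged.

\begin{thm}[\textbf{The optimal basis theorem}]\label{thm:basis}
Let $\mathcal B$ be a class of sets that is closed downward under Turing reducibility. The following are equivalent.
\begin{enumerate}
\item Whenever $(\cT_2,P)$ has a decidable monadic theory, every formula $\varphi(Y)$ satisfiable in it has a solution in $\mathcal B$.
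\item $\mathcal B$ contains all fixed-point definable sets.
\end{enumerate}
\end{thm}

The implication from (2) to (1) uses only that $P$ is computable. Thus trees with a decidable monadic theory need the same basis as arbitrary computable trees.

The new ingredient is Theorem \ref{thm:embed}. It embeds \emph{any} computable game tree that is won from every node into a game tree with a decidable monadic theory, preserving both the colors and the difficulty of winning. Before each move, the opponent is offered finitely many exits into regular games. The exits at level $n$ are arranged so that a sentence of quantifier depth $n$ learns nothing about how the original game continues. A winning strategy must still handle the plays in which no exit is taken.

Making the deep part of a structure look uniform to short formulas is an idea of Elgot and Rabin \cite{ER66}; see also \cite{Sem84}. The algebra we use is the standard behavior of elements of least rank in a finite transformation semigroup. The upper bounds use known methods. In particular, stage comparison was used to define strategies in fixed-point logic by Canavoi, Gr\"adel, Le{\ss}enich and Pakusa \cite{CGLP15}.

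Section \ref{sec:prelim} fixes notation and states the results we use. Section \ref{sec:masks} proves the embedding theorem, and Section \ref{sec:hard} applies it to hard games. Section \ref{sec:upper} gives the upper bounds. The three theorems above are derived in Section \ref{sec:church}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and terminology}

Finite objects are identified with their numerical codes. We say that $X$ \textbf{computes} $Y$ if $Y$ is Turing reducible to $X$.

An $\Nat$\textbf{-tree} is a nonempty prefix-closed subset of $\Nat^*$. It is \textbf{well-founded} if it has no infinite branch. By Kleene's theorems (see \cite[Chapter 16]{Rog67}), a set $A$ is $\Pi^1_1$ if and only if there are uniformly computable $\Nat$-trees $S_n$ with $A=\{n\mid S_n\text{ is well-founded}\}$, and $A$ is hyperarithmetical if and only if $A$ and its complement are $\Pi^1_1$. There are $\Pi^1_1$-complete sets, and they are not hyperarithmetical.

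\subsection{Monadic logic over trees}

Let $T_2=\{0,1\}^*$. The structure $\cT_2$ is $T_2$ with the prefix order and unary predicates for the words ending in $0$ and in $1$. For a finite set $\Lambda$, a $\Lambda$\textbf{-tree} is a map $t:T_2\to\Lambda$. We view it as the expansion of $\cT_2$ by the sets $t^{-1}(\lambda)$. The tree with root label $\lambda$, left subtree $s$ and right subtree $r$ is written $\lambda(s,r)$. A tree is \textbf{regular} if it has finitely many distinct subtrees. Algorithms represent regular trees by finite graphs.

We write $s\equiv_n t$ if $s$ and $t$ satisfy the same $\MSO$ sentences of quantifier depth at most $n$. The classes of $\equiv_n$ are the $n$\textbf{-types}.

\begin{fact}[Composition method \cite{She75}]\label{fact:comp}
From $n$ and $\Lambda$ one can compute a finite list of sentences whose satisfiable members define exactly the $n$-types. If $s\equiv_n s'$ and $r\equiv_n r'$, then $\lambda(s,r)\equiv_n\lambda(s',r')$.
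\end{fact}

\begin{fact}[Rabin \cite{Rabin69,Rabin72}]\label{fact:rabin}
Sentences can be effectively translated into parity tree automata. It is decidable whether a sentence holds in some $\Lambda$-tree, and if so, a regular such tree can be computed. It is decidable whether a given regular tree satisfies a given sentence. If it satisfies $\exists Y\varphi(Y)$, a regular set $Y$ witnessing this can be computed.
\end{fact}

\begin{defi}
A structure is \textbf{decidable} if its domain is a computable set and there is an algorithm that, given an $\MSO$ formula $\varphi(\bar x)$ and elements $\bar a$, decides whether $\varphi(\bar a)$ holds. A sequence of structures is \textbf{uniformly decidable} if one algorithm does this for all of them, given the index.
\end{defi}

Each node of $\cT_2$ is defined by a formula computable from the node. Hence a $\Lambda$-tree is decidable if and only if its monadic theory is. Definability in a structure always means $\MSO$-definability without further parameters.

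\subsection{Games}

A \textbf{parity game} is played on a directed graph without dead ends. Each vertex belongs to one of the players Input and Output, and has a color from a finite subset of $\Nat$. The owner of the current vertex chooses the next one. Output wins a play if the least color that occurs infinitely often is even. All strategies in this paper are strategies of Output.

In Subsection \ref{sub:lfp} we also allow \textbf{terminal} vertices. A terminal vertex has no color, ends the play, and is declared won or lost for Output.

Let $V_i$ be the set of vertices of color $i$, and $V_{\top}$ the set of won terminal vertices. Let $\Pre(X)$ consist of the vertices of Output with some successor in $X$ and the vertices of Input with all successors in $X$.

\begin{fact}[\cite{EJ91,Wal02}]\label{fact:region}
The set of vertices from which Output has a winning strategy is
\[
W=\nu X_0\,\mu X_1\,\nu X_2\cdots\ \Big(V_{\top}\cup\bigcup_i\big(V_i\cap\Pre(X_i)\big)\Big),
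\]
where $\nu$ and $\mu$ denote greatest and least fixed points. In particular, $W$ is $\MSO$-definable in the game.
\end{fact}

\begin{defi}
Let $C\subseteq\Nat$ be finite. A \textbf{game tree over} $C$ is an $(\{in,out\}\times C)$-tree. The label gives the owner and the color of a node, and the successors of $v$ are $v0$ and $v1$. A strategy is a map $\sigma:T_2\to\{0,1\}$, whose values at Input's nodes are ignored. It is \textbf{winning} if it wins from the root. A game tree is \textbf{won} if it has a winning strategy, and \textbf{won everywhere} if all its subtrees are won.
\end{defi}

Both properties are expressible by sentences. We often describe a computable game tree by a computable labelled graph, with an initial vertex and two computable successor functions that may coincide. The game tree is the unfolding of this graph.

\subsection{Acceptors and implementations}

An \textbf{acceptor} $\cD$ has a set $V$ of states, an initial state, a transition function $\delta:V\times\Sin\times\Sout\to V$, and a coloring of $V$ by finitely many numbers. It is \textbf{definable in} $\mM$ if $V$, the initial state, the color classes and the maps $\delta(\cdot,a,b)$ are definable in $\mM$. A causal operator is identified with the function $\Sin^+\to\Sout$ that gives the current output letter.

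A \textbf{definable transducer} has a definable set of states and a definable initial state. For all letters $a,b$, the relation ``in state $v$, on input $a$, output $b$ and move to $v'$'' is definable, and $(v,a)$ determines $(v',b)$. In a decidable structure, $(v',b)$ can be found by search, so a definable transducer induces a computable operator.

A game tree $t$ gives an acceptor $\cD_t$ with $\Sin=\Sout=\{0,1\}$. Its states are the nodes, colored as in $t$, and the initial state is the root. We put $\delta(v,a,b)=va$ if $v$ belongs to Input, and $\delta(v,a,b)=vb$ otherwise.

\begin{lem}\label{lem:acceptor}
Let $t$ be a computable game tree. Every winning strategy for $t$ computes an implementation of $\cD_t$, and every implementation of $\cD_t$ computes a winning strategy for $t$.
\end{lem}

\begin{proof}
Given a winning strategy $\sigma$, output $\sigma(v)$ in state $v$. Conversely, let $F$ be an implementation. Let $x_v$ be the word $v$ with every letter chosen by Output replaced by $0$, and put $\sigma(v)=F(x_v0)$. A branch consistent with $\sigma$ is the run of $\cD_t$ on $(x,F(x))$, where $x$ is the limit of the words $x_v$ along the branch. So Output wins it.
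\end{proof}

Game trees can be coded with a single predicate. Fix a computable injection $m$ from $\{in,out\}\times\Nat$ into the positive integers. Let $h$ be the word morphism with $h(0)=10$ and $h(1)=11$. The $\{0,1\}$-tree $\code(t)$ has label $1$ exactly at the nodes $h(v)0^{m(t(v))}$.

\begin{lem}\label{lem:code}
Let $t$ be a game tree over $C$.
\begin{enumerate}
\item From $C$ and a decision procedure for $t$ one can compute one for $\code(t)$.
\item If $\code(t)$ is the subtree of $(\cT_2,P)$ at a node $z$, then $v\mapsto zh(v)$ maps $t$ and $\cD_t$ onto copies that are definable in $(\cT_2,P)$, by formulas computable from $z$ and $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Translate the given sentence into an automaton. The subtree of $\code(t)$ at $h(v)0$ is regular and depends only on $t(v)$, so we can tabulate the states from which it is accepted. The automaton accepts $\code(t)$ if and only if one can assign states to the nodes $h(v)$, $h(v)0$ and $h(v)1$ so as to respect the initial state, the transitions, this table, and the parity condition on the images of the branches of $T_2$. This is an $\MSO$ statement about $t$.

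(2) The set $z\{10,11\}^*$ and the maps $w\mapsto w10$ and $w\mapsto w11$ are definable. A node $w$ of the copy has label $\lambda$ if and only if $w0^{m(\lambda)}\in P$.
\end{proof}

\subsection{Fixed-point logic}

$\LFP$ is first-order logic with least fixed points of positive formulas, which may be nested and negated. We always interpret it in $(\Nat,+,\cdot)$. The relations it defines are the fixed-point definable ones. They are closed under arithmetical definitions, hence downward under Turing reducibility.

For a monotone operator $\Phi$ on subsets of $\Nat$, put $\Phi^\alpha=\Phi(\bigcup_{\beta<\alpha}\Phi^\beta)$. The \textbf{stage} $\|v\|$ is the least ordinal $\alpha$ with $v\in\Phi^\alpha$, or $\infty$ if there is none.

\begin{fact}[Stage comparison \cite{Mos74,Kre04}]\label{fact:stage}
Let $\Phi$ be defined by an $\LFP$ formula that is positive in its set variable. Then the relations ``$\|v\|<\|w\|$'' and ``$\|v\|<\infty$ and $\|v\|\le\|w\|$'' are fixed-point definable. If the formula is first-order, they are $\Pi^1_1$.
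\end{fact}

\begin{fact}[Model checking games {\cite[Section 3.3]{Gra07}}]\label{fact:mc}
From an $\LFP$ formula $\theta(x)$ one can compute a program for a parity game, a bound on its colors, and a computable sequence of vertices $v_n$, such that Output wins from $v_n$ if and only if $\theta(n)$ holds. The successors of a vertex are computably indexed by $\{0,1\}$ or by $\Nat$.
\end{fact}

The vertices of this game are subformulas with values for their free variables. Atomic positions are made into sinks of the appropriate parity.

\section{Decidable game trees}\label{sec:masks}

In this section we turn a computable game tree that is won everywhere into a decidable one. There are two steps:
\begin{enumerate}
\item For each $n$, construct a context whose $n$-type does not depend on the tree plugged into it, provided that this tree lies in a given definable class.
\item Insert the $n$-th context above every node of depth $n$.
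\end{enumerate}

\subsection{Masks}

Fix a label $b\in\Lambda$. For a finite sequence $w=(s_1,\dots,s_l)$ of $\Lambda$-trees and a $\Lambda$-tree $r$, let
\[
\langle w;r\rangle=b\big(s_1,\,b(s_2,\,\dots\,b(s_l,r)\dots)\big).
\]
The $l$ displayed nodes with label $b$ form the \textbf{spine}. We write concatenation of sequences as juxtaposition.

\begin{lem}\label{lem:mask}
Let $\cC$ be a nonempty class of $\Lambda$-trees defined by a sentence. From $n$, $\Lambda$, $b$ and this sentence one can compute a number $k\geq 1$ and a nonempty finite sequence $u$ of regular trees from $\cC$ such that
\[
\langle (u\,s\,u)^k;r\rangle\equiv_n\langle u;r\rangle
\]
for every $s\in\cC$ and every $\Lambda$-tree $r$.
\end{lem}

\begin{proof}
Let $H$ be the finite set of $n$-types, and let $[r]$ denote the type of $r$. By Fact \ref{fact:comp}, every tree $s$ induces a map
\[
f_s:H\to H,\qquad f_s([r])=[b(s,r)],
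\]
which depends only on $[s]$. For $w=(s_1,\dots,s_l)$ put $f_w=f_{s_1}\circ\dots\circ f_{s_l}$. Then $\langle w;r\rangle$ has type $f_w([r])$.

Let $\mathcal S$ be the semigroup generated by the maps $f_s$ with $s\in\cC$. By Facts \ref{fact:comp} and \ref{fact:rabin}, we can compute a regular member of each type, and a regular member of $\cC$ in each type that meets $\cC$. Hence we can compute $\mathcal S$, and write each of its elements as $f_w$ for a nonempty sequence $w$ of regular trees from $\cC$.

Take an element of $\mathcal S$ whose image has the least possible size, and let $e=f_u$ be its idempotent power. The image of $e$ also has the least size. Put $k=|H|!$.

Let $s\in\cC$, and let $g=e\circ f_s\circ e\in\mathcal S$. Since $g=g\circ e=e\circ g$, we have
\[
\im g=g(\im e)\subseteq\im e .
\]
By minimality the inclusion is an equality, so $g$ permutes $\im e$. Therefore $g^k$ is the identity on $\im e$, and $g^k=g^k\circ e=e$. This says that $f_{(usu)^k}=f_u$.
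\end{proof}

\begin{defi}[Masks]
Given $\cC$ and $b$, compute a regular tree $r\in\cC$, and let $u_n,k_n$ be given by Lemma \ref{lem:mask} for depth $n$. The $n$-th \textbf{mask} is the context
\[
K_n[s]=\langle (u_n\,s\,u_n)^{k_n};r\rangle .
\]
The $k_n$ positions of $s$ are its \textbf{holes}. The copies of $r$ and of the trees of $u_n$ are its \textbf{fillers}. We put $R_n=\langle u_n;r\rangle$.
\end{defi}

A mask thus has a finite spine, and its fillers are regular trees from $\cC$. The regular tree $R_n$ is computable from $n$, and
\begin{equation}\label{eq:mask}
K_n[s]\equiv_n R_n\qquad\text{for every } s\in\cC .
\end{equation}

\subsection{The embedding theorem}

\begin{thm}\label{thm:embed}
Let $t$ be a \textbf{computable} game tree over $C$ that is \textbf{won everywhere}. There is a game tree $t^*$ over $C$ such that:
\begin{enumerate}
\item $t^*$ is won everywhere.
\item $t^*$ is \textbf{decidable}.
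\item Every winning strategy for either of $t$ and $t^*$ computes one for the other.
\end{enumerate}
Moreover, a decision procedure for $t^*$ can be computed from $C$ and a program for $t$.
\end{thm}

\begin{proof}
Take the masks for the class $\cC$ of game trees over $C$ that are won everywhere, and for the label $b=(in,\max C)$. The class is nonempty because it contains $t$. Define trees $A_v$ and $B_v$, for $v\in T_2$, by
\[
A_v=K_{|v|}[B_v],\qquad B_v=t(v)\big(A_{v0},A_{v1}\big),
\]
and put $t^*=A_\epsilon$. The unknowns on the right occur strictly below the root, so these equations have a unique solution.

Every node of $t^*$ is of exactly one of three kinds. It lies on the spine of a mask, or it lies in a filler, or it is the root of a copy of some $B_v$. In the last case we call it a \textbf{core node over} $v$. The kind and the label of a node can be computed by unfolding the equations finitely often.

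Consider a branch that enters no filler. Since spines are finite, it passes through infinitely many core nodes, and these lie over consecutive nodes of a branch of $t$. We call the latter its \textbf{projection}. All the other nodes on the branch have color $\max C$. So the least color occurring infinitely often is the same on the branch and on its projection.

(1) From a node in a filler Output wins, because fillers belong to $\cC$. Any other node is a core node over some $v$, or lies on the top spine of a copy of some $A_v$. Let $\sigma$ win in $t$ from $v$. Define $\sigma^*$ to play $\sigma(w)$ at every core node over $w$, and to follow in each filler a strategy that wins from its root. A play that enters a filler enters it at the root, and is won. Any other play has a projection that starts at $v$ and is consistent with $\sigma$, so it is won too.

(2) Let $n$ be given. By (1), every $B_v$ belongs to $\cC$. Hence \eqref{eq:mask} gives $A_v\equiv_n R_n$ whenever $|v|=n$. Define
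\[
A'_v=
\begin{cases}
R_n & \text{if } |v|=n,\\
K_{|v|}\big[\,t(v)(A'_{v0},A'_{v1})\,\big] & \text{if } |v|<n .
\end{cases}
\]
These trees are regular, and they can be computed from the labels of $t$ at depths less than $n$. A mask is built from its holes and fillers by finitely many operations $b(\cdot,\cdot)$. So Fact \ref{fact:comp} and downward induction on $|v|$ give $A'_v\equiv_n A_v$. A sentence of quantifier depth $n$ therefore holds in $t^*$ if and only if it holds in $A'_\epsilon$, and this is decidable by Fact \ref{fact:rabin}. The procedure is uniform in $C$ and in the program for $t$.

(3) Let $\sigma$ be winning for $t$. In the definition of $\sigma^*$, use in each filler the regular winning strategy computed by Fact \ref{fact:rabin}. Then $\sigma^*$ is winning for $t^*$ and is computable from $\sigma$.

Conversely, let $\iota(\epsilon)$ be the first hole of the mask at the root of $t^*$. For $d\in\{0,1\}$, let $\iota(vd)$ be the first hole of the mask rooted at $\iota(v)d$. The map $\iota$ is computable, and $\iota(v)$ is a core node over $v$. Given a winning strategy $\tau$ for $t^*$, put $\sigma(v)=\tau(\iota(v))$. Let $v_0,v_1,\dots$ be a branch of $t$ consistent with $\sigma$. The branch of $t^*$ through $\iota(v_0),\iota(v_1),\dots$ is consistent with $\tau$, since all spine nodes belong to Input. It is won by Output, and hence so is its projection.
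\end{proof}

\subsection{Gluing decidable trees}

Masks also allow us to place infinitely many examples in one structure.

\begin{lem}\label{lem:glue}
Let $s_0,s_1,\dots$ be a uniformly decidable sequence of $\{0,1\}$-trees. There are a decidable $\{0,1\}$-tree $p$ and a computable sequence of nodes $z_i$ such that the subtree of $p$ at $z_i$ is $s_i$.
\end{lem}

\begin{proof}
Take the masks for the class of all $\{0,1\}$-trees and for $b=0$. Define
\[
E_i=K_i\big[\,0(s_i,E_{i+1})\,\big],\qquad p=E_0 .
\]
The node $z_i$ is found by passing through the first hole of each of $K_0,\dots,K_i$.

Given $n$, we have $E_n\equiv_n R_n$ by \eqref{eq:mask}. For $i<n$ we can compute the $n$-type of $s_i$, and then a regular tree of that type. Substituting these trees and $R_n$ into the first $n$ equations gives a regular tree that is $\equiv_n$-equivalent to $p$. So $p$ is decidable.
\end{proof}

\section{Games with no computable strategy}\label{sec:hard}

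Theorem \ref{thm:embed} needs a game that is won from every node. In the usual hard games, one wrong move loses. We remove this difficulty by letting Output restart the game, on the condition that she does so only finitely often.

We say that a player \textbf{picks a number, waiting in color} $c$, when the play enters an infinite chain of vertices of that player, all of color $c$. At the $j$-th vertex the player either moves along the chain or leaves it, and leaving it picks $j$. A \textbf{sink} is a vertex whose only successor is itself.

\subsection{Restarts}

The parameter $S$ in the next lemma will be used for $\Pi^1_1$-hardness. Elsewhere we take $S=\Nat^*$.

\begin{lem}\label{lem:restart}
Let $\min C$ be odd, let $t$ be a computable won game tree over $C$, and let $S$ be a computable $\Nat$-tree. From these data one can compute a program for a game tree $t_S$ over $C$ such that:
\begin{enumerate}
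\item $t_S$ is won everywhere.
\item If $S$ has an infinite branch, every winning strategy for $t_S$ computes a winning strategy for $t$.
\item If $S$ is well-founded, $t_S$ has a computable winning strategy.
\end{enumerate}
\end{lem}

\begin{proof}
Since $t$ is won, $C$ contains an even color $c$. The tree $t_S$ is the unfolding of the following graph, where $\alpha\in S$ and $v\in T_2$.
\begin{itemize}
\item The vertex $(\alpha,v,?)$ belongs to Output and has color $\max C$. She may \textbf{continue} to $(\alpha,v)$, or \textbf{restart} by moving to $(\alpha,!)$.
\item The vertex $(\alpha,v)$ has label $t(v)$. Its successors are $(\alpha,v0,?)$ and $(\alpha,v1,?)$.
\item The vertex $(\alpha,!)$ belongs to Input and has color $\min C$. After it, Input picks a number $j$, waiting in color $c$. If $\alpha j\in S$, the play moves to $(\alpha j,\epsilon,?)$. Otherwise it moves to a sink of color $c$.
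\end{itemize}
We call the vertices $(\alpha,\epsilon,?)$ \textbf{start vertices}. The initial vertex is $(\epsilon,\epsilon,?)$.

(1) From any vertex, Output plays as follows. Until the play is at a start vertex, she restarts when she can. From the first start vertex on, she always continues and follows a winning strategy for $t$. If no start vertex is reached, the play stays in a waiting chain or in the sink, and is won. Otherwise it ends with a winning play of $t$ interleaved with the color $\max C$, and is won as well.

(2) Let $\beta$ be an infinite branch of $S$, and let $\tau$ be winning for $t_S$. Call a finite play \textbf{good} if it is consistent with $\tau$ and ends in a start vertex $(\alpha,\epsilon,?)$ with $\alpha$ a prefix of $\beta$. The play consisting of the initial vertex is good.

Suppose that every good play has an extension, consistent with $\tau$, in which Output restarts again. Cut such an extension at its first new restart, and let Input pick the next entry of $\beta$. This gives a longer good play. Repeating the step, we get a play consistent with $\tau$ in which the odd color $\min C$ occurs infinitely often. This is impossible.

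So there is a good play $\pi$ after which $\tau$ never restarts. The moves of $\tau$ at the vertices $(\alpha,v)$ after $\pi$ form a winning strategy for $t$. It is computable from $\tau$ and the finite object $\pi$.

(3) Let Output always restart. As $S$ is well-founded, every play ends up in a waiting chain or in the sink.
\end{proof}

Applying Theorem \ref{thm:embed} to $t_{\Nat^*}$ gives the following transfer principle.

\begin{thm}\label{thm:transfer}
Let $\min C$ be odd, and let $t$ be a \textbf{computable} won game tree over $C$. There is a \textbf{decidable} game tree $t^\sharp$ over $C$, won everywhere, such that every winning strategy for $t^\sharp$ computes one for $t$.

Moreover, a decision procedure for $t^\sharp$ can be computed from $C$ and a program for $t$.
\end{thm}

\subsection{Coding sets into strategies}

It remains to supply hard computable games. These are standard.

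\begin{lem}\label{lem:sets}
Let $A$ be fixed-point definable. There is a computable won game tree over some $C=\{1,\dots,d\}$ all of whose winning strategies compute $A$. Both $d$ and a program for the tree can be computed from a formula that defines $A$.

If $A$ is hyperarithmetical there is such a tree with $d=2$, and if $A$ is $\Pi^1_1$ there is one with $d=3$.
\end{lem}

\begin{proof}
It suffices to find uniformly computable game trees $G_{n,0}$ and $G_{n,1}$ over $C$ such that $G_{n,1}$ is won if and only if $n\in A$, and $G_{n,0}$ is won if and only if $n\notin A$. Indeed, let Input pick $n$, waiting in color $2$. Then let Output choose a bit $i$ at a vertex of color $2$, and continue with $G_{n,i}$. This game is won, and a winning strategy chooses $i=1$ exactly when $n\in A$.

Let $\theta$ define $A$. Apply Fact \ref{fact:mc} to $\theta$ and to $\neg\theta$, and add $2$ to all colors. Replace each choice of a number by a waiting chain. Give the chain a color larger than all the original ones, even if Input chooses and odd if Output chooses. A player who waits forever loses, and finite waits do not affect the winner. Unfolding from the vertices $v_n$ gives $G_{n,1}$ and $G_{n,0}$.

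For the last two claims, we associate two games with an $\Nat$-tree $S$.
\begin{itemize}
\item In $I(S)$, Input picks numbers one after another, waiting in color $2$. After each pick, the play passes a vertex of color $1$ if the sequence picked so far is in $S$. Otherwise it moves to a sink of color $2$. This game is won if and only if $S$ is well-founded.
\item In $O(S)$, Output picks the numbers, waiting in color $3$. A pick that stays in $S$ passes a vertex of color $2$. A pick that leaves $S$ leads to a sink of color $3$. This game is won if and only if $S$ has an infinite branch.
\end{itemize}
Let $A=\{n\mid S_n\text{ is well-founded}\}$, and take $G_{n,1}=I(S_n)$. In the $\Pi^1_1$ case take $G_{n,0}=O(S_n)$. In the hyperarithmetical case the complement of $A$ is given in the same way by trees $S'_n$, and we take $G_{n,0}=I(S'_n)$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

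\subsection{Games with few colors}

\begin{prop}\label{prop:few}
Let $G$ be a computable parity game in which every vertex has a finite list of successors, computable from the vertex. Suppose that the winning region $W$ of Output is computable. Then Output has a memoryless strategy that wins from all of $W$ and is
\begin{enumerate}
\item computable, if the colors are in $\{0,1\}$;
\item hyperarithmetical, if the colors are in $\{0,1,2\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put
\[
\Psi(X,Z)=\big(V_0\cap\Pre(W)\big)\cup\big(V_1\cap\Pre(X)\big)\cup\big(V_2\cap\Pre(Z)\big),
\]
and $\Phi(X)=\nu Z\,\Psi(X,Z)$. By Fact \ref{fact:region}, $W$ is the least fixed point of $\Phi$. Let Output move to the first successor in $W$ of least stage.

A play from $W$ that follows this strategy stays in $W$. The stage decreases after each vertex of color $1$, and does not increase after a vertex of color $2$. So if color $0$ occurs finitely often, then so does color $1$. Hence the strategy is winning. It is computable from the ordering of $W$ by stages, and we now bound the complexity of this ordering.

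(1) Here $V_2$ is empty, and the sets $\Phi^m$ with $m$ finite are uniformly computable. By finite branching, $\Pre$ commutes with unions of increasing sequences. So every vertex of $W$ has a finite stage, which can be found by search.

(2) Let $Z_0(X)$ be the set of all vertices, and let $Z_{m+1}(X)=\Psi(X,Z_m(X))$. By finite branching, $\Pre$ commutes with intersections of decreasing sequences. Hence $\Phi(X)=\bigcap_m Z_m(X)$. The condition $v\in Z_m(X)$ is monotone in $X$ and depends on finitely many vertices. Therefore
\[
v\in\Phi(X)\iff\forall m\ \exists\text{ finite } D\ \big(D\subseteq X\ \wedge\ v\in Z_m(D)\big).
\]
The relation $v\in Z_m(D)$ is computable, so this is a first-order definition over arithmetic that is positive in $X$. By Fact \ref{fact:stage}, the relations $\|v\|\le\|w\|$ and $\|w\|<\|v\|$ on $W\times W$ are both $\Pi^1_1$. They are complementary in this computable set, so they are hyperarithmetical.
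\end{proof}

\subsection{Arbitrary colors}\label{sub:lfp}

The next proposition follows the stage comparison approach of \cite{CGLP15}. We give a proof for infinite games over arithmetic.

\begin{prop}\label{prop:lfp}
Let $G$ be a parity game on a subset of $\Nat$, possibly with terminal vertices, all of whose components are fixed-point definable. Then Output has a fixed-point definable memoryless strategy that wins from her whole winning region $W$.
\end{prop}

\begin{proof}
We use induction on the number of colors. If there are none, all vertices are terminal and there is nothing to prove. Otherwise let $c$ be the least color.

For a set $X$ of vertices, let $G_X$ be the game in which every $v\in V_c$ is made terminal, and is won if and only if $v\in\Pre(X)$. This game has fewer colors. Let $\Phi(X)$ be Output's winning region in it. By Fact \ref{fact:region}, $\Phi$ is defined by an $\LFP$ formula positive in $X$. Moreover, $W$ is the greatest fixed point of $\Phi$ if $c$ is even, and the least one if $c$ is odd.

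Suppose that $c$ is even. On $V_c\cap W$, let Output move to the least successor in $W$. Elsewhere let her follow the strategy for $G_W$ given by induction. Since $\Phi(W)=W$, a play from $W$ stays in $W$. If it visits $V_c$ infinitely often, it is won. Otherwise it ends with a winning play of $G_W$ that avoids $V_c$.

Suppose that $c$ is odd. For $u\in W$ let $X_u=\{w\mid \|w\|<\|u\|\}$, so that $\Phi(X_u)=\{w\mid\|w\|\le\|u\|\}$. By Fact \ref{fact:stage}, the disjoint union of the games $G_{X_u}$ is fixed-point definable. Induction, applied to this union, gives strategies $\sigma_u$ for $G_{X_u}$ that are definable uniformly in $u$. At $v\in V_c\cap W$, let Output move to the least successor in $X_v$. At any other $v\in W$, let her follow $\sigma_u$, where $u$ is the least number with $\|u\|=\|v\|$.

Along a play from $W$ the stage never increases, and it decreases after each vertex of $V_c$. A finite play ends in a terminal vertex of $W$, which is won. On an infinite play the stage is eventually constant. From then on the play avoids $V_c$ and follows a single $\sigma_u$ inside $\Phi(X_u)$, so it is won.
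\end{proof}

\section{The generalized Church problem and the basis theorem}\label{sec:church}

\subsection{The cost of synthesis}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Let $\cD$ be an implementable acceptor definable in a decidable structure $\mM$. Consider its usual game, as in \cite{DR25}. Input moves from a state $v$ to a pair $(v,a)$ with $a\in\Sin$, which has the color of $v$. Output moves from $(v,a)$ to a state $\delta(v,a,b)$ with $b\in\Sout$. Since $\cD$ is implementable, Output wins from the initial state. Any winning strategy computes an implementation, which outputs the least letter that realizes the prescribed move.

The game is computable and has computable finite lists of successors. It is definable in finitely many copies of $\mM$, so its winning region is computable by Fact \ref{fact:region}. Propositions \ref{prop:few} and \ref{prop:lfp} now give (1)--(3).

For the converse, take $t$ from Lemma \ref{lem:sets}. By Theorem \ref{thm:transfer} and Lemma \ref{lem:code}, the structure $\code(t^\sharp)$ is decidable, and a copy of $\cD_{t^\sharp}$ is definable in it. By Lemma \ref{lem:acceptor}, this acceptor is implementable and all its implementations compute $A$.
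\end{proof}

\subsection{A single decidable tree}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t$ be the game tree over $\{1,2\}$ that Lemma \ref{lem:sets} gives for the halting set, and put $g=t^\sharp$. Neither $t$ nor $g$ has a computable winning strategy. We define three uniformly decidable families of won game trees.

\begin{enumerate}
\item[(a)] For each $\LFP$ formula $\theta(x)$, take $(t_\theta)^\sharp$, where $t_\theta$ is computed from $\theta$ by Lemma \ref{lem:sets}. This family is uniformly decidable by Theorem \ref{thm:transfer}.

\item[(b)] Fix uniformly computable $\Nat$-trees $S_i$ such that $\{i\mid S_i\text{ is well-founded}\}$ is $\Pi^1_1$-complete, and take the trees $(t_{S_i})^*$. By Lemma \ref{lem:restart} and Theorem \ref{thm:embed}, they are uniformly decidable, and $(t_{S_i})^*$ has a computable winning strategy if and only if $S_i$ is well-founded.

\item[(c)] If the $i$-th Turing machine does not halt, let $g_i=g$. If it halts after exactly $l$ steps, let $g_i$ be the regular tree computed by Fact \ref{fact:rabin} for the sentence ``the tree is won and has the same $l$-type as $g$''. This sentence is computable from $l$ and is satisfied by $g$.

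To decide a sentence of quantifier depth $n$ in $g_i$, run the machine for $n$ steps. If it has halted, compute the regular tree $g_i$ and test the sentence there. If it has not, then $g_i\equiv_n g$, and we test the sentence in $g$.
\end{enumerate}

List the codes of all these trees in one sequence, which is uniformly decidable by Lemma \ref{lem:code}. Let $\mM=(\cT_2,P)$ be the decidable tree given by Lemma \ref{lem:glue}. For each tree $s$ of the three families, Lemma \ref{lem:code} lets us compute definitions in $\mM$ of copies of $s$ and $\cD_s$. We pass between strategies and implementations by Lemma \ref{lem:acceptor}.

(1) The tree $g$ occurs in family (c), and $\cD_g$ is as required.

(2) Family (b) shows that the existence of a computable implementation is $\Pi^1_1$-hard. It is in $\Pi^1_1$, because it says that some program is total and that, for every input $\omega$-word, the resulting run satisfies an arithmetical condition.

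For definable transducers, consider family (c). If the $i$-th machine halts, $g_i$ has a regular winning strategy $\sigma$ by Fact \ref{fact:rabin}. A regular set is definable in $\cT_2$, so the copy of $\sigma$ is definable in $\mM$. The transducer that outputs $\sigma(v)$ in state $v$, and changes state as $\cD_{g_i}$ does, is then definable and implements $\cD_{g_i}$. If the machine does not halt, $\cD_{g_i}=\cD_g$ has no computable implementation, and hence no definable implementing transducer. So the halting problem reduces to the existence of such a transducer.

All the acceptors in these two reductions are co-B\"uchi and implementable.

(3) If $\theta$ defines $A$, take the acceptor of $(t_\theta)^\sharp$ from family (a).
\end{proof}

\begin{cor}\label{cor:selection}
Let $\mM$ be the structure just constructed. If a copy of $\mM$ is definable in a structure $\mathcal N$ with a decidable monadic theory, then $\mathcal N$ does not have the selection property. In particular, no expansion of $\mM$ by further relations has both a decidable monadic theory and the selection property.
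\end{cor}

\begin{proof}
Each node of the copy is defined in $\mathcal N$ by a formula computable from the node. So every $\mathcal N$-definable set of nodes is computable. The formula saying that $Y$ is a winning strategy for the copy of $g$ is satisfiable, and has no computable solution.
\end{proof}

\subsection{The basis theorem}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Assume (1), and let $\theta$ define $A$. In the structure $\mM$ above, the formula saying that $Y$ is a winning strategy for the copy of $(t_\theta)^\sharp$ is satisfiable. Each of its solutions computes $A$. Hence $A\in\mathcal B$.

Assume (2). Let $P$ be computable, and let $\varphi(Y)$ be satisfiable in $(\cT_2,P)$. Take a parity tree automaton for $\varphi$, with initial state $q_0$, and consider the following computable game. At a pair $(v,q)$ of a node and a state, Output chooses the bit $Y(v)$ and a transition from $q$ on the letter $(P(v),Y(v))$. Input then chooses a direction $d$. The play moves to $vd$ with the state that the transition sends there. Colors are those of the states.

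A solution of $\varphi$ together with an accepting run shows that Output wins from $(\epsilon,q_0)$. By Proposition \ref{prop:lfp}, she has a fixed-point definable winning strategy. Following it down the tree produces a set $Y$ and an accepting run on $(P,Y)$. So $Y$ is a solution. It is computable from the strategy, hence fixed-point definable, hence in $\mathcal B$.
\end{proof}

By family (b), it is also $\Pi^1_1$-hard to tell whether a formula that is satisfiable in $\mM$ has a computable solution.

\section{Conclusion}

Over labelled copies of $\omega$, a decidable monadic theory yields both the winner of a game and a program that wins it. Over labelled binary trees it still yields the winner, but programs are guaranteed only up to B\"uchi conditions. Once the least color is odd, Theorem \ref{thm:transfer} shows that winning on decidable game trees can be as hard as winning on arbitrary computable ones. A general synthesis theorem for infinite state systems therefore needs a hypothesis beyond decidability, such as selection, even when arbitrary programs are allowed as implementations.

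Our trees are built for the purpose. We do not have a structural description of the decidable trees on which every satisfiable formula has a computable solution.

\end{document}
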